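\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\setenumerate{itemsep=0.1pt}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{algorithm}[proposition]{Algorithm}
\newcommand{\nc}{\newcommand}
\nc{\I}{{\mathbf 1}}
\nc{\R}{{\mathbb R}}
\nc{\Z}{{\mathbb Z}}
\nc{\Rat}{{\mathbf Q}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\BQ}{\mathbb{Q}}
\nc{\BH}{{\mathbb H}}
\nc{\BS}{{\mathbb S}}
\nc{\cK}{{\mathcal K}}
\nc{\cN}{{\mathcal N}}
\nc{\cR}{{\mathcal R}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

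\begin{document}

\title{On the optimal rigidity of hyperplane intersection processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Klatt and Last proved that the hyperplanes of a stationary Poisson
hyperplane process that hit a convex body can be recovered from the
intersection points in an exterior stopping set whose radius has an
exponential tail. We determine the best possible rate of this tail, for
every dimension $d\ge2$ and every non-degenerate directional distribution,
and we give an algorithm that attains it. The rate solves a geometric
variational problem. It is explicit in the plane and for all directional
distributions that vanish on great subspheres, and it is largest in the
isotropic case. We also remove the Poisson assumption. A bounded stopping set
exists whenever the factorial moment measures are absolutely continuous.
The intersection process of an arbitrary stationary hyperplane process of
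finite intensity is still maximally rigid, although a bounded stopping set
need not exist.
\end{abstract}

\noindent
{\bf Keywords:} rigidity, stopping set, hyperplane process, intersection
process, large deviations, entropy

\section{Introduction}\label{sintro}

Consider a stationary point process $\Phi$ on $\R^d$ and the variance of its
number of points in a large ball. If the ratio of this variance to the volume
of the ball tends to zero, then $\Phi$ is called {\em hyperuniform}
\cite{TS03}. If the ratio tends to infinity, it is called
{\em hyperfluctuating}. The process is {\em number rigid} if the points outside
a bounded set almost surely determine how many points lie inside \cite{GP17},
and {\em maximally rigid} if they also determine the positions of these points
\cite{GL18}. Many proofs of rigidity exploit small fluctuations or other
spectral information; see \cite{GL17,GL18,LR24,LR25}. Rigidity does not require
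hyperuniformity, however. A one-dimensional example is in \cite{LR20}, and
Bj\"orklund \cite{Bj26} has recently shown that a generic ergodic point
process, in the sense of Baire category, is maximally rigid and not
hyperuniform.

A natural example in dimensions $d\ge2$ was found by Klatt and Last
\cite{KL22}. Let $\eta$ be a stationary Poisson hyperplane process with
intensity $\gamma$ and directional distribution $\BQ$, and let $\Phi$ consist of
the vertices of the induced tessellation. This process is hyperfluctuating
\cite{HSS06}. Nevertheless, by \cite[Theorem 4.1]{KL22}, the hyperplanes hitting
a compact convex set $K$ are determined by the points of $\Phi$ in a stopping
set $Z\subset K^c$ whose radius $R(Z)$ satisfies
\begin{align}\label{eexp}
\BP(R(Z)>s)\le c_1e^{-c_2s},\quad s\ge1,
\end{align}
for some $c_1,c_2>0$. No lower bound is given there, and the value of $c_2$ is
left unspecified. The concluding remarks of \cite{KL22} suggest that strong
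rigidity might extend to mixing hyperplane processes with absolutely continuous
factorial moment measures. We know of no later progress on the rate or on this
extension.

In this paper we settle both questions. Our main result,
Theorem \ref{tmain}, identifies a number $\kappa\in(0,\infty)$ such that one
stopping set satisfies \eqref{eexp} for all $c_2<\kappa$, while no stopping set
determining the hyperplanes does so for any $c_2>\kappa$. Here $K$ is any
compact set with interior points, and $\BQ$ is as general as in \cite{KL22}.
If $d=2$, or if $\BQ$ vanishes on great subspheres, then
\begin{align}\label{eintro}
\kappa=2\gamma\min_{u\in\operatorname{supp}\BQ}
\int\sqrt{1-\langle u,v\rangle^2}\,\BQ(dv).
\end{align}
In these cases the rate cannot be improved even if one only asks for the number
of points in $K$. For isotropic processes, $\kappa=4\gamma/\pi$ in the plane
and $\kappa=\pi\gamma/2$ in space. For other $\BQ$ formula \eqref{eintro} can
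fail, and $\kappa$ is given by the variational problem \eqref{ekappa}.

Theorem \ref{tregular} provides an almost surely bounded stopping set under
absolute continuity of the factorial moment measures. Mixing is not needed.
Theorem \ref{tall} drops absolute continuity as well: for $d\ge2$ the vertices
of {\em every} stationary hyperplane process of finite intensity form a
maximally rigid point process. Proposition \ref{pcounter} shows that in this
generality there may be no bounded stopping set, even for an ergodic process.

From \cite{KL22} we take the idea of scanning a growing shell and recognizing
hyperplanes by their coplanar vertices. The stopping rule is different, since we
do not wait for $K$ to be enclosed by polytopes. The proof of Theorem
\ref{tall} follows another route. It combines the classical principle that zero
entropy implies determinism with Warren's bound on sign patterns of
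polynomials.

\section{Stationary hyperplane processes}\label{sprelim}

Throughout, $d\ge2$. We write $B_r$ for the closed ball of radius $r$ about the
origin and $D$ for the open unit ball. Let $\BH$ be the space of hyperplanes
$$
H_{u,s}:=\{x\in\R^d:\langle x,u\rangle=s\},\quad u\in\BS^{d-1},\ s\in\R,
$$
with a metric inducing its usual topology, and put $u^\perp:=H_{u,0}$. For a
compact $C\subset\R^d$, the set $[C]$ of hyperplanes hitting $C$ is compact.

A {\em frame} is a set of $d$ hyperplanes with linearly independent normals.
Their unique common point is the {\em vertex} of the frame. Being a frame is an
open condition, and the vertex depends continuously on the frame. The exchange
lemma of linear algebra gives the following fact.
\begin{enumerate}
\item[(E)] Given a frame and a hyperplane $H$, some $d-1$ members of the frame
form a frame with $H$.
\end{enumerate}
For $A\subset\BH$ let $V(A)$ be the set of vertices of all frames contained in
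$A$.

By a {\em stationary hyperplane process} we mean a simple point process $\eta$
on $\BH$, viewed as a random set, whose distribution is translation invariant
and whose intensity measure $\lambda$ is locally finite and non-zero. Then
\begin{align}\label{elambda}
\lambda=\gamma\int_{\BS^{d-1}}\int_\R\I\{H_{u,s}\in\cdot\}\,ds\,\BQ(du)
\end{align}
with $\gamma\in(0,\infty)$ and an even probability measure $\BQ$; see
\cite[Section 4.4]{SW08}. We denote the support of $\BQ$ by $\Sigma$. Note that
$\lambda([B_r])=2\gamma r$ and $\lambda(x+rA)=r\lambda(A)$ for $x\in\R^d$, $r>0$
and Borel sets $A\subset\BH$. The {\em intersection process} of $\eta$ is the
locally finite set $\Phi:=V(\eta)$.

We call $\eta$ {\em regular} if it almost surely contains a frame and if, for
every $n$, its $n$th factorial moment measure is absolutely continuous with
respect to $\lambda^n$. The second condition says that a given $\lambda^n$-null
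set almost surely contains no $n$-tuple of distinct hyperplanes of $\eta$. It
holds if the factorial moment measures are absolutely continuous with respect to
the powers of the motion invariant measure on $\BH$, because they are
concentrated where the density of $\lambda$ is positive in each coordinate.
The first condition holds if $\eta$ is ergodic and $\Sigma$ spans $\R^d$.
Indeed, each open set meeting $\Sigma$ then almost surely contains a normal of
$\eta$. A Poisson process with intensity measure \eqref{elambda} has factorial
moment measures $\lambda^n$ (see \cite{LP17}), and is regular if $\Sigma$ spans
$\R^d$.

As in \cite{KL22}, a {\em stopping set} is a random closed set $Z$ such that
$\{Z\subset F\}\in\sigma(\Phi\cap F)$ for every closed $F\subset\R^d$. Its radius
is $R(Z):=\sup\{\|x\|:x\in Z\}$. We say that $Z$ {\em determines} a random
element $Y$ of a standard Borel space if $Y=f(\Phi\cap Z)$ almost surely for a
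measurable $f$. Our lower bounds use these definitions only through the next
lemma, in which $\dagger$ is an extra symbol meaning ``undecided''.

\begin{lemma}\label{lg}
Let the stopping set $Z$ determine $Y$, let $s>0$ and put $W:=B_s$. Then there
is a measurable map $g$ such that, almost surely,
$$
g(\Phi\cap W)=
\begin{cases}Y,&\text{if } R(Z)\le s,\\ \dagger,&\text{if } R(Z)>s.\end{cases}
$$
If $Z\subset K^c$ for a compact set $K$, the same holds with $W:=B_s\setminus K$.
\end{lemma}
\begin{proof}
For closed $F,F'$ we have
$\{Z\subset F\}\cap\{Z\subset F'\}=\{Z\subset F\cap F'\}\in\sigma(\Phi\cap F)$.
Hence, on the event $\{Z\subset F\}$, both $Z$ and $\Phi\cap Z$ are
$\sigma(\Phi\cap F)$-measurable. Take $F=B_s$ for the first assertion. For the
second, $\{R(Z)\le s\}$ is the union of the events $\{Z\subset F_k\}$, where
$F_k\subset B_s\setminus K$ consists of the points of $B_s$ at distance at least
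$1/k$ from $K$.
\end{proof}

\begin{remark}\rm
In \cite{KL22} the random measures carried by intersections of $m<d$ hyperplanes
are studied as well. A flat of positive dimension that hits $K$ crosses every
spherical shell around $K$, and is determined by its part in the shell. So the
restriction of these measures to $K$ is determined by a deterministic bounded
set in $K^c$. We therefore consider only the point process $\Phi$.
\end{remark}

\section{A reconstruction algorithm}\label{salg}

In this section $\eta$ is regular. Put $N:=d^3$. A set $\psi\subset\R^d$
{\em recognizes} a hyperplane $H$ if $\psi\cap H$ contains $N$ points any $d$ of
which are affinely independent. For Poisson processes, part (a) below holds with
$2d-1$ in place of $N$ by \cite[Proposition 3.1]{KL22}. The larger number allows
a short proof and does not affect the rate.

\begin{proposition}\label{precog}
The following statements hold almost surely.
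\begin{enumerate}
\item[{\rm(a)}] Every hyperplane recognized by $\Phi$ belongs to $\eta$.
\item[{\rm(b)}] If $H\in\eta$ forms a frame with each of $N$ pairwise disjoint
$(d-1)$-subsets of $\eta$, then the vertices of these frames recognize $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix the normals of $d+1$ frames. The map from the $d(d+1)$ offsets to the $d+1$
vertices is a linear bijection onto $(\R^d)^{d+1}$, in which the affinely
dependent tuples form a Lebesgue null set. By \eqref{elambda} and regularity,
almost surely any $d+1$ pairwise disjoint frames in $\eta$ have affinely
independent vertices.

Suppose now that $N$ points of $\Phi$ recognize some $H\notin\eta$. Every
hyperplane of $\eta$ contains at most $d-1$ of them. Assign to each point a frame
in $\eta$ with that vertex. Any $j\le d$ of these frames together contain at most
$d^2(d-1)<N$ of the points on their members, and the frame of a remaining point
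is disjoint from all of them. By induction we obtain $d+1$ pairwise disjoint
frames with vertices in $H$. This contradiction proves (a).

For (b), fix $H$ and the normals of $d$ groups of $d-1$ hyperplanes, each group
forming a frame with $H$. The map from the offsets to the $d$ vertices is an
affine bijection onto $H^d$. Affinely dependent tuples form a null set in $H^d$,
and regularity gives the assertion.
\end{proof}

Let $K\subset\R^d$ be non-empty and compact, and fix $\rho>0$ with
$K\subset\rho D$. For integers $n>\rho$ and for $n=\infty$ let
$$
S_n:=\{x\in\R^d:\rho\le\|x\|\le n\}.
$$
Let $\cK$ be the compact set of hyperplanes that hit $K$ and have a normal in
$\Sigma$. Almost surely $\eta\cap[K]\subset\cK$.

\begin{algorithm}\label{alg}\rm
For the integers $n>\rho$, in increasing order, do the following.
\begin{enumerate}
\item[(i)] Find the finite set $\xi_n$ of hyperplanes recognized by
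$\Phi\cap S_n$.
\item[(ii)] Call a hyperplane $H$ {\em pierced} at stage $n$ if there are $N$
pairwise disjoint $(d-1)$-subsets of $\xi_n\setminus[B_\rho]$, each of which
forms with $H$ a frame with vertex in $nD$. If every $H\in\cK$ is pierced, stop
and return $\xi_n\cap[K]$.
\end{enumerate}
Let $T$ be the stage at which the algorithm stops, with $T:=\infty$ if there is
none.
\end{algorithm}

\begin{theorem}\label{tregular}
Let $\eta$ be a regular stationary hyperplane process. Then $Z:=S_T\subset K^c$
is an almost surely bounded stopping set that determines $\eta\cap[K]$, and
hence also $\Phi\cap K$.
\end{theorem}
\begin{proof}
The set of pierced hyperplanes is open and increases with $n$. Since $\cK$ is
compact, the condition in step (ii) is an open condition on the tuple of
hyperplanes in $\xi_n\setminus[B_\rho]$. In particular it is measurable, and
$\{T\le n\}\in\sigma(\Phi\cap S_n)$. For closed $F$, the event $\{Z\subset F\}$
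is either $\emptyset$, or the whole sample space, or $\{T\le n\}$, where $n$ is
the largest integer with $S_n\subset F$. So $Z$ is a stopping set.

Suppose that $T<\infty$. By Proposition \ref{precog}(a), $\xi_T\subset\eta$.
Conversely, every $H\in\eta\cap[K]$ is pierced at stage $T$. The corresponding
$N$ vertices belong to $\Phi$. They lie in $S_T$, because the piercing
hyperplanes miss $B_\rho$. By Proposition \ref{precog}(b), $H\in\xi_T$. Thus the
algorithm returns $\eta\cap[K]$. It gives the same result when applied to
$\Phi\cap Z$ in place of $\Phi$.

It remains to prove that $T<\infty$. For a Borel set $U\subset\BS^{d-1}$, let
$\eta_U$ consist of the hyperplanes of $\eta$ with a normal in $U$. Almost surely
$\eta_U$ is empty or infinite. To see this, note that
$p:=\BP(\emptyset\ne\eta_U\subset[x+B_r])$ does not depend on $x$. For each $k$
there are $k$ balls of radius $r$ such that no hyperplane hits more than $d$ of
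them (dilate $k$ points in general position). Hence $kp\le d$, and $p=0$ for
every $r$.

Apply this to the sets of a countable base of the topology of $\BS^{d-1}$. As
$\eta$ contains a frame, there are base sets $U_1,\ldots,U_d$ such that each
$\eta_{U_i}$ is infinite and every choice of $u_i\in U_i$ is a basis. Therefore
$\eta\setminus[B_\rho]$ contains infinitely many pairwise disjoint frames. By
(E), every hyperplane $H$ forms a frame with each of $N$ pairwise disjoint
$(d-1)$-subsets of $\eta\setminus[B_\rho]$. Applied to $H\in\eta$, this and
Proposition \ref{precog}(b) show that each member of $\eta$ lies in $\xi_n$ for
large $n$. Applied to $H\in\cK$, it then shows that $H$ is eventually pierced.
By compactness of $\cK$ the algorithm stops.
\end{proof}

\section{Strong rigidity with the optimal rate}\label{srate}

In this section and the next, $\eta$ is a Poisson process and $\Sigma$ spans
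$\R^d$. The latter means that $\BQ$ is not concentrated on a great subsphere.

An observer of $\Phi\cap B_s$ cannot exclude a hyperplane that would produce no
vertex with the hyperplanes of which there is some trace in $B_s$. After scaling
by $1/s$, this leads to the following definitions. The {\em visible part} $A^*$
of a set $A\subset[B_1]$ is the union of all frames in $A$ with vertex in $D$. We
say that $A$ {\em hides} a hyperplane $H$ if no $d-1$ members of $A^*$ form with
$H$ a frame with vertex in $D$. For Borel sets $A\subset[B_1]$ let
$\cost(A):=\lambda([B_1]\setminus A)$, and define
\begin{align}\label{ekappa}
\kappa:=\inf\{\cost(A):\text{$A\subset[B_1]$ is Borel and hides $u^\perp$ for
some $u\in\Sigma$}\}.
\end{align}
This is analogous to the independence number of a graphon \cite{HR17}. We also
put
\begin{align}\label{ekappa0}
h(u):=\lambda([u^\perp\cap B_1])=2\gamma\int\sqrt{1-\langle u,v\rangle^2}\,\BQ(dv),
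\qquad \kappa_0:=\min_{u\in\Sigma}h(u).
\end{align}

\begin{theorem}\label{tmain}
Let $K\subset\R^d$ be compact with non-empty interior. Then
$0<\kappa\le\kappa_0$, and there is a constant $c_0>0$ such that the following
holds.
\begin{enumerate}
\item[{\rm(i)}] The stopping set $Z\subset K^c$ of Theorem \ref{tregular}
satisfies \eqref{eexp} for every $c_2<\kappa$, with $c_1$ depending on $c_2$.
\item[{\rm(ii)}] Every stopping set $Z'$ that determines $\eta\cap[K]$ satisfies
$$\BP(R(Z')>s)\ge c_0e^{-\kappa s},\quad s\ge0.$$
\item[{\rm(iii)}] Every stopping set $Z'\subset K^c$ that determines
$|\Phi\cap K|$ satisfies
$$\BP(R(Z')>s)\ge c_0e^{-\kappa_0s},\quad s\ge0.$$
\end{enumerate}
In particular, $\lim_{s\to\infty}s^{-1}\log\BP(R(Z)>s)=-\kappa$.
\end{theorem}

We prepare the proof with a compactness argument. A {\em witness} for a
hyperplane $H$ is an array $(G_{i,j})$ of hyperplanes in $[B_1]$, indexed by
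$1\le i\le d-1$ and $1\le j\le d$, such that each row, and also
$\{H,G_{1,1},\ldots,G_{d-1,1}\}$, is a frame with vertex in $D$. Different rows
may share entries. A set $A$ hides $H$ if and only if there is no witness for $H$
with entries in $A$. The pairs formed by a hyperplane and a witness for it
constitute an open set.

\begin{lemma}\label{lcompact}
For each $c\in(0,\kappa)$ there is a $\delta>0$ with the following property. Let
$A\subset[B_1]$ be a Borel set with $\cost(A)\le c$, and let $H\in[B_\delta]$ have
a normal in $\Sigma$. Then there is an array with entries in $A$ such that every
array in $[B_1]$ that is entrywise within distance $\delta$ of it is a witness
for $H$.
\end{lemma}
\begin{proof}
Otherwise there is a counterexample $(A_k,H_k)$ for each $\delta=1/k$. The sets
$A_k$ are non-empty because $c<\kappa\le\lambda([B_1])$. Along a subsequence,
$H_k\to u^\perp$ with $u\in\Sigma$, and the closures of the $A_k$ converge in the
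Hausdorff metric to a compact set $A\subset[B_1]$. Each neighbourhood of $A$
contains $A_k$ for large $k$, so $\lambda(A)\ge\limsup_k\lambda(A_k)$. Thus
$\cost(A)\le c<\kappa$, and $A$ contains a witness for $u^\perp$. This witness is
a limit of arrays with entries in $A_k$. By openness, for large $k$ all arrays
within distance $1/k$ of the $k$th one are witnesses for $H_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
The set $[B_1]\setminus[u^\perp\cap B_1]$ hides $u^\perp$, so $\kappa\le\kappa_0$.
Let $e_1,\ldots,e_d\in\Sigma$ be a basis. By (E), each hyperplane through the
origin has a witness with entries among $e_1^\perp,\ldots,e_d^\perp$. By openness
and compactness of the sphere, there are neighbourhoods $U_i\subset[B_1]$ of
$e_i^\perp$ such that a set meeting all $U_i$ hides no hyperplane through the
origin. Hence $\kappa\ge\min_i\lambda(U_i)>0$.

\smallskip
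{\em Proof of} (i). Fix $c\in(0,\kappa)$ and take $\delta$ from Lemma
\ref{lcompact}. Partition $[B_1]$ into Borel sets $C_1,\ldots,C_J$ of diameter at
most $\delta$, which we call cells. Put $M:=d^2N^2$ and let $n$ be an integer with
$n>\max\{\rho,\rho/\delta\}$. A cell $C$ is {\em rich} if
$|\eta\cap(nC\setminus[B_\rho])|\ge M$. Let $A$ be the union of the rich cells. We
claim that, almost surely,
\begin{align}\label{eclaim}
\cost(A)\le c\quad\Longrightarrow\quad T\le n.
\end{align}

Assume that $\cost(A)\le c$ and let $H\in\cK$. Then $n^{-1}H\in[B_\delta]$. By
Lemma \ref{lcompact} there are rich cells $C(i,j)$ such that every array with
$(i,j)$-entry in $C(i,j)$ is a witness for $n^{-1}H$. Since the cells are rich, we
can choose pairwise distinct hyperplanes
$$
F^k_i\in nC(i,1),\qquad F^{k,l}_{i,j}\in nC(i,j)
$$
from $\eta\setminus[B_\rho]$, for $1\le i\le d-1$, $2\le j\le d$ and
$1\le k,l\le N$. Their total number is $(d-1)N+(d-1)^2N^2\le M$. For fixed $i$ and
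$k$, each of the $N$ disjoint sets $\{F^{k,l}_{i,2},\ldots,F^{k,l}_{i,d}\}$ forms
with $F^k_i$ a frame with vertex in $nD\setminus B_\rho\subset S_n$. Proposition
\ref{precog}(b) gives $F^k_i\in\xi_n$. Each of the $N$ disjoint sets
$\{F^k_1,\ldots,F^k_{d-1}\}$ forms with $H$ a frame with vertex in $nD$. So $H$ is
pierced at stage $n$, which proves \eqref{eclaim}.

If $\cost(A)>c$, then some union $C$ of cells with $\lambda(C)>c$ satisfies
$|\eta\cap(nC\setminus[B_\rho])|\le JM$. For fixed $C$ this count is Poisson
distributed with a mean $\mu\in[cn-2\gamma\rho,2\gamma n]$. It is at most $JM$ with
probability at most $e^{-\mu}(1+\mu)^{JM}$. There are at most $2^J$ choices of $C$,
so
$$
\BP(T>n)\le2^Je^{2\gamma\rho}(1+2\gamma n)^{JM}e^{-cn}.
$$
Since $R(Z)=T$ and $c<\kappa$ was arbitrary, (i) follows.

\smallskip
{\em A criterion for the lower bounds.} By monotonicity it suffices to treat
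$s\ge\rho$. Put $\eta_s:=\eta\cap[B_s]$. For finite $\zeta\subset[B_s]$ define
\begin{align*}
Y(\zeta)&:=\zeta\cap[K],& W&:=B_s &&\text{in case (ii)},\\
Y(\zeta)&:=|V(\zeta)\cap K|,& W&:=B_s\setminus K&&\text{in case (iii)}.
\end{align*}
Take $g$ from Lemma \ref{lg}, applied to $Z'$ and $Y(\eta_s)$. Let $\cN$ be the set
of finite $\zeta\subset[B_s]$ with $g(V(\zeta)\cap W)\notin\{Y(\zeta),\dagger\}$.
Then $\BP(\eta_s\in\cN)=0$. As $\eta_s$ is a finite Poisson process, this means that
for every $k\ge0$ the $k$-tuples forming a set in $\cN$ are a $\lambda^k$-null set.
By Fubini's theorem, almost surely every subset $\zeta\subset\eta_s$ satisfies
$\zeta\notin\cN$, and $\zeta\cup\{H\}\notin\cN$ for $\lambda$-almost all
$H\in[B_s]$. Consequently, up to a null event, $R(Z')>s$ whenever there are
$\zeta\subset\eta_s$ and a set of hyperplanes $H\in[B_s]$ of positive
$\lambda$-measure with
\begin{align}\label{ecrit}
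V(\zeta\cup\{H\})\cap W=V(\zeta)\cap W=\Phi\cap W,\qquad
Y(\zeta\cup\{H\})\ne Y(\zeta).
\end{align}
Indeed, otherwise $g(\Phi\cap W)$ would equal both $Y(\zeta)$ and
$Y(\zeta\cup\{H\})$.

Fix an interior point $x_0$ of $K$. For $u\in\Sigma$, every neighbourhood of
$H_0:=x_0+u^\perp$ has positive $\lambda$-measure, and all hyperplanes
sufficiently close to $H_0$ hit $K$.

\smallskip
{\em Proof of} (ii). Let the Borel set $A$ hide $u^\perp$, where $u\in\Sigma$. Put
$t:=s+\rho$, so that $B_s\subset x_0+tD$. The event
$$
E:=\{\eta\cap(x_0+t([B_1]\setminus A))=\emptyset\}
$$
has probability $e^{-t\cost(A)}$. Let $\zeta$ be the union of all frames in $\eta$
with vertex in $B_s$. Then $V(\zeta)\cap B_s=\Phi\cap B_s$, and on $E$ we have
$\zeta\subset x_0+tA^*$.

Consider the finitely many lines that are intersections of $d-1$ members of
$\zeta$. On $E$, none of them meets $H_0$ in a single point of $B_s$, because $A$
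hides $u^\perp$. Almost surely none of them lies in $H_0$, since for given normals
this imposes a non-trivial linear equation on the offsets. So the compact part of
these lines in $B_s$ misses $H_0$, and hence misses every $H$ close to $H_0$.
Adding such an $H$ to $\zeta$ creates no vertex in $B_s$, and it changes
$\zeta\cap[K]$ unless $H\in\zeta$. Thus \eqref{ecrit} holds, and
$\BP(R(Z')>s)\ge e^{-t\cost(A)}$. Optimizing over $A$ gives
$\BP(R(Z')>s)\ge e^{-\kappa(s+\rho)}$.

\smallskip
{\em Proof of} (iii). Choose $u\in\Sigma$ with $h(u)=\kappa_0$. The set
$C:=H_0\cap B_s$ is a $(d-1)$-dimensional ball of radius at most $s$, so
$\lambda([C])\le\kappa_0s$. Let $b$ be the $\lambda^{d-1}$-measure of the set of
tuples that form with $H_0$ a frame with vertex in the interior of $K$. It does not
depend on $s$, and $b>0$ because $\Sigma$ spans $\R^d$. Let $E$ be the event that
exactly $d-1$ hyperplanes of $\eta$ hit $C$ and that they form such a tuple. Then
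$$
\BP(E)=\frac{b}{(d-1)!}\,e^{-\lambda([C])}\ge\frac{b}{(d-1)!}\,e^{-\kappa_0s}.
$$
On $E$ take $\zeta:=\eta_s$. If $H$ is close to $H_0$, then only these $d-1$ members
of $\zeta$ hit $H\cap B_s$, and they form with $H$ a frame with vertex in $K$. Adding
$H$ therefore creates exactly one new vertex in $B_s$, and this vertex lies in $K$.
Again \eqref{ecrit} holds, which completes the proof.
\end{proof}

\begin{remark}\rm
The implication \eqref{eclaim} uses only regularity. Hence the stopping set of a
regular process satisfies \eqref{eexp} for some $c_1,c_2>0$ as soon as
$\BP(|\eta\cap nC|\le m)$ decays exponentially in $n$, for each fixed $m$ and each
Borel set $C\subset[B_1]$ with $\lambda(C)>0$. Here one uses that removing
$[B_\rho]$ from $nC$ can be avoided by first discarding from $C$ the hyperplanes
hitting a small ball about the origin.
\end{remark}

\section{The value of the rate}\label svalue

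We now solve the variational problem \eqref{ekappa} in the cases announced in the
introduction.

\begin{theorem}\label{tvalue}
Assume that $\BQ$ vanishes on every great subsphere, or that $d=2$. Then
$\kappa=\kappa_0$. In particular, the stopping set of Theorem \ref{tregular} then
has the optimal rate also among the stopping sets in $K^c$ that determine
$\Phi\cap K$, or merely $|\Phi\cap K|$.
\end{theorem}
\begin{proof}
Let the Borel set $A$ hide $u^\perp$, where $u\in\Sigma$. We have to show that
$\cost(A)\ge\kappa_0$.

Assume first that $\BQ$ vanishes on great subspheres. For $x\in u^\perp\cap D$ let
$A_x:=\{v\in\BS^{d-1}:H_{v,\langle v,x\rangle}\in A\}$. If $\BQ(A_x)>0$, then $A_x$
spans $\R^d$, and $A$ contains a frame with vertex $x$. Its members belong to
$A^*$, and by (E) some $d-1$ of them form with $u^\perp$ a frame with vertex $x$.
This is excluded, so $\BQ(A_x)=0$ for all $x\in u^\perp\cap D$.

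By Fubini's theorem, for $\BQ$-almost every $v$ we have
$H_{v,\langle v,x\rangle}\notin A$ for almost all $x\in u^\perp\cap D$. If
$v\ne\pm u$, the image of Lebesgue measure on $u^\perp\cap D$ under
$\langle v,\cdot\rangle$ is equivalent to Lebesgue measure on the interval
$\{s:s^2<1-\langle u,v\rangle^2\}$. Hence $H_{v,s}\notin A$ for almost all $s$ in
this interval, and $\cost(A)\ge h(u)\ge\kappa_0$.

Now let $d=2$. As witnesses form an open set, the closure of $A$ also hides
$u^\perp$, so we may assume that $A$ is closed. Identify $u^\perp\cap D$ with
$(-1,1)$. Let $A_1$ be the set of lines in $A$ that meet $u^\perp$ in a single point
of $(-1,1)$, and let $P$ be the set of these points. Lines in $A_1$ do not belong
to $A^*$, so no line of $A$ crosses them in $D$. In particular $u^\perp\notin A$ if
$A_1\ne\emptyset$, and it follows that $P$ is closed in $(-1,1)$. Put
$$
p_+:=\min\big((P\cap[0,1))\cup\{1\}\big),\qquad
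p_-:=\max\big((P\cap(-1,0])\cup\{-1\}\big).
$$
If $|p_\pm|<1$, let $C_\pm$ be the chord of $B_1$ cut out by the line of $A_1$
through $p_\pm$. Otherwise let $C_\pm:=\{p_\pm\}$. The set
$\Gamma:=C_-\cup[p_-,p_+]\cup C_+$ is connected. Its convex hull $\Pi$ is a polygon,
possibly a diameter, that is inscribed in the unit circle and contains the origin.

Every line hitting $\Pi$ hits $\Gamma$. The lines through $p_\pm$ or through an
endpoint of $C_\pm$ form a $\lambda$-null set. Any other line hitting $\Gamma$
crosses one of the chords in $D$, or crosses $u^\perp$ in $(p_-,p_+)$. In neither
case can it belong to $A$. Therefore $\cost(A)\ge\lambda([\Pi])$.

As a function of the angle, $h$ is an average of translates of $2\gamma|\sin|$.
Since $\Sigma=-\Sigma$, it is concave on each arc of $\BS^1\setminus\Sigma$. Hence
$h\ge\kappa_0$ on all of $\BS^1$, and the lines hitting a segment of length $l$ have
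measure at least $\kappa_0l/2$. Almost every line hitting $\Pi$ hits exactly two of
its sides, where a diameter counts as two sides. The sides have lengths
$2\sin\alpha_i$ with $0<\alpha_i\le\pi/2$ and $\sum_i\alpha_i=\pi$. We conclude that
$$
\lambda([\Pi])\ge\frac{\kappa_0}{2}\sum_i\sin\alpha_i
\ge\frac{\kappa_0}{2}\sum_i\frac{2\alpha_i}{\pi}=\kappa_0.
$$
The last assertion follows from Theorem \ref{tmain}(i) and (iii).
\end{proof}

For $d\ge3$ the assumption on $\BQ$ cannot be omitted.

\begin{example}\rm
Let $e_1,\ldots,e_d$ be orthonormal and let $\BQ(\{e_i,-e_i\})=q_i>0$, where
$\sum_iq_i=1$. Then
$$
\kappa=2\gamma\min_iq_i,\qquad\kappa_0=2\gamma(1-\max_iq_i).
$$
The second formula is immediate. The hyperplanes of $[B_1]$ with normals $e_j$,
$j\ne i$, contain no frame and so hide every hyperplane. This set has cost
$2\gamma q_i$. Conversely, let $A$ hide $e_j^\perp$, and let $a_i$ be the infimum of
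$\{|s|:H_{e_i,s}\in A\}\cup\{1\}$. If $\sum_ia_i^2<1$, then $A$ contains a frame with
normals $e_1,\ldots,e_d$ and vertex $x\in D$. Its members with normals $e_i$,
$i\ne j$, meet $e_j^\perp$ in the projection of $x$, which lies in $D$. This is
impossible. So $\sum_ia_i\ge\sum_ia_i^2\ge1$ and
$\cost(A)\ge2\gamma\sum_iq_ia_i\ge2\gamma\min_iq_i$.
\end{example}

\begin{proposition}\label{piso}
We have
$$
\kappa\le\frac{2\gamma\,\Gamma(d/2)^2}{\Gamma((d-1)/2)\,\Gamma((d+1)/2)},
$$
with equality if and only if $\BQ$ is the uniform distribution $\sigma$ on
$\BS^{d-1}$.
\end{proposition}
\begin{proof}
For $\BQ=\sigma$ equality follows from Theorem \ref{tvalue} and a beta integral. In
general $\kappa\le\kappa_0\le\int h\,d\BQ$. Write
$\sqrt{1-t^2}=1-\sum_{k\ge1}b_kt^{2k}$ for $|t|\le1$, where all $b_k>0$, and let
$m_k(\BQ):=\int u^{\otimes2k}\,\BQ(du)$. Then
$$
\int h\,d\BQ=2\gamma\Big(1-\sum_{k\ge1}b_k\|m_k(\BQ)\|^2\Big).
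$$
We use the standard proof of Sidel'nikov's inequality \cite{Si74}. Since
$\int\langle u,v\rangle^{2k}\sigma(dv)$ does not depend on $u$, we have
$\langle m_k(\BQ),m_k(\sigma)\rangle=\|m_k(\sigma)\|^2$, and so
$$
\|m_k(\BQ)\|^2=\|m_k(\sigma)\|^2+\|m_k(\BQ)-m_k(\sigma)\|^2.
$$
This gives the inequality. In the case of equality, the even measures $\BQ$ and
$\sigma$ have the same moments and thus coincide.
\end{proof}

\begin{remark}\rm
In the isotropic case \eqref{eexp} fails at $c_2=\kappa$, so the attainable rates
are exactly those below $\kappa$. To see this, let $E_u$ be the event $E$ from the
proof of Theorem \ref{tmain}(ii) for $A=[B_1]\setminus[u^\perp\cap B_1]$. Then
$\BP(E_u)=e^{-\kappa(s+\rho)}$ for every $u$. For $v\ne\pm u$, a non-empty open set
of hyperplanes hits $v^\perp\cap B_1$ and misses $u^\perp\cap B_1$, so
$\BP(E_u\cap E_v)=o(e^{-\kappa s})$. Bonferroni's inequality, applied to arbitrarily
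many directions, yields $e^{\kappa s}\BP(R(Z')>s)\to\infty$ for every stopping set
$Z'$ determining $\eta\cap[K]$.
\end{remark}

\section{Rigidity of arbitrary intersection processes}\label{sall}

We now drop regularity. The vertices then need not determine the hyperplanes. For
instance, take in the plane all lines $\{x_1=k\}$ and $\{x_2=k\}$, $k\in\Z$, add an
independent thinning of the lines $\{x_1+x_2=k\}$, and apply a uniform random shift.
The intersection process is a shifted copy of $\Z^2$, whatever the outcome of the
thinning. Rigidity of $\Phi$ itself, however, needs no assumption.

\begin{theorem}\label{tall}
Let $\eta$ be any stationary hyperplane process in $\R^d$, $d\ge2$, with locally
finite intensity measure. Then its intersection process is maximally rigid: for
every bounded Borel set $B$ there is a measurable map $f$ with
$\Phi=f(\Phi\setminus B)$ almost surely.
\end{theorem}

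We use the following form of Warren's theorem \cite{Wa68}; see
\cite[Theorem 6.2.1]{Ma02}. If $p\ge q\ge2$, then $p$ real polynomials of degree at
most $k$ in $q$ variables attain at most $(50kp/q)^q$ different sign vectors in
$\{-1,0,1\}^p$.

\begin{proof}[Proof of Theorem \ref{tall}]
The events $\{\Phi\cap O\ne\emptyset\}$, where $O$ runs through the open balls with
rational centre and radius, generate $\sigma(\Phi)$. It suffices to show that each
of them belongs to $\sigma(\Phi\setminus B)$ up to a null set. Fix $O$, with centre
$y$ and radius $r$, and choose $L>\diam(B\cup O)$. The variables
$$
X_z:=\I\{\Phi\cap(O+Lz)\ne\emptyset\},\quad z\in\Z^d,
$$
form a stationary field, and $X_z$ is a function of $\Phi\setminus B$ for $z\ne0$.
Denoting Shannon entropy by $\Ent$, it is therefore enough to prove that
$\Ent(X_0\mid X_z,\,z\ne0)=0$. Let $X^{(n)}:=(X_z)_{z\in\{1,\ldots,n\}^d}$. Since
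conditioning does not increase entropy, the chain rule and stationarity give
\begin{align}\label{echain}
n^d\,\Ent(X_0\mid X_z,\,z\ne0)\le\Ent(X^{(n)}).
\end{align}

There is a constant $c$ such that all balls $O+Lz$, $z\in\{1,\ldots,n\}^d$, lie in
$B_{cn}$. Put $m:=\lceil n^{3/2}\rceil$ and $E:=\{|\eta\cap[B_{cn}]|\le m\}$. By
Markov's inequality, $\BP(E^c)\le2\gamma cn^{-1/2}$. On $E$ describe
$\eta\cap[B_{cn}]$ by $m$ equations $\langle a_i,x\rangle=b_i$, where
$(a_i,b_i)\in\R^{d+1}$ and unused pairs are set to zero. For a $d$-subset $I$ of
$\{1,\ldots,m\}$, let $\mathsf A_I$ be the matrix with rows $a_i$ and let
$\mathsf b_I$ be the vector with entries $b_i$, $i\in I$. By Cramer's rule, the
equations indexed by $I$ define a frame with vertex in $O+Lz$ if and only if
$$
r^2(\det\mathsf A_I)^2-
\big\|\adj(\mathsf A_I)\mathsf b_I-(\det\mathsf A_I)(y+Lz)\big\|^2>0.
$$
Note that this inequality fails when $\det\mathsf A_I=0$. So on $E$ the vector
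$X^{(n)}$ is a function of the signs of $p=n^d\binom md$ polynomials of degree at
most $2d$ in $q=(d+1)m$ variables. By Warren's theorem it takes at most
$\exp(O(n^{3/2}\log n))$ values on $E$. Conditioning on $\I_E$, we obtain
$$
\Ent(X^{(n)})\le\log2+O(n^{3/2}\log n)+\BP(E^c)\,n^d\log2=o(n^d),
$$
because $d\ge2$. Together with \eqref{echain} this proves the theorem.
\end{proof}

The next result shows that absolute continuity cannot simply be deleted from
Theorem \ref{tregular}, even if only the number of points is to be recovered.

\begin{proposition}\label{pcounter}
For each $d\ge2$ there is an ergodic stationary hyperplane process, almost surely
containing a frame, with the following property. If $K$ is compact with non-empty
interior, then every stopping set $Z\subset K^c$ that determines $|\Phi\cap K|$ is
almost surely unbounded.
\end{proposition}
\begin{proof}
Write $\Rat$ for the rational numbers, and let $\cR$ be the countable set of
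hyperplanes given by equations with rational coefficients. We first show that for
every compact $C$ and every finite $P\subset\Rat^d\cap C$ there is a finite
$\zeta\subset\cR\cap[C]$ with
\begin{align}\label{euniv}
V(\zeta)\cap C=P.
\end{align}
Write $x=(x',x_d)$ and consider the finite grid
$G:=\prod_{j<d}\{p_j:p\in P\}$. Choose $a\in\Rat^{d-1}$ such that
$\langle a,\cdot\rangle$ is injective on $G$. Choose a rational $\varepsilon>0$ such
that $\varepsilon\diam C$ is smaller than all gaps between its values on $G$. Put
$\varphi(x):=\langle a,x'\rangle+\varepsilon x_d$. Let $\zeta$ consist of the
hyperplanes $\{x_j=p_j\}$ and $\{\varphi(x)=\varphi(p)\}$, for $j<d$ and $p\in P$.
Then $V(\zeta)=\{x:x'\in G,\ \varphi(x)\in\varphi(P)\}$. If $x\in C$, $x'\in G$ and
$\varphi(x)=\varphi(p)$, the choice of $\varepsilon$ forces $x'=p'$, and then $x=p$.
This proves \eqref{euniv}.

Let $\cR_1,\cR_2,\ldots$ be the orbits in $\cR$ under translation by $\Z^d$. Each is
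a locally finite family of parallel hyperplanes. Let $n_k$ be the number of members
of $\cR_k$ that hit $[0,1]^d$. Form $\eta_0$ by keeping the hyperplanes of $\cR$
independently, those of $\cR_k$ with probability $2^{-k}/(1+n_k)$. Let $U$ be
independent of $\eta_0$ and uniform on $[0,1)^d$. Then $\eta:=\eta_0+U$ is
stationary with locally finite intensity measure. Every finite subset of $\cR$ has
an integer translate disjoint from it, so the product law of $\eta_0$ is ergodic
under $\Z^d$. A translation invariant set of configurations contains $\eta$ if and
only if it contains $\eta_0$. Hence $\eta$ is ergodic. It almost surely contains a
frame, since each orbit contributes to $\eta_0$.

For compact $C$, the retention probabilities of the hyperplanes in $\cR\cap[C]$ are
summable and lie in $(0,1)$. So $\eta_0\cap[C]$ equals any given finite subset of
$\cR\cap[C]$ with positive probability. By \eqref{euniv}, given $U=y$, the set
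$\Phi\cap B_s$ ranges over the finite subsets of $(\Rat^d+y)\cap B_s$, and each of
them has positive probability.

Suppose that $\BP(R(Z)\le s)>0$ for some $s$ with $K\subset B_s$, and take $g$ from
Lemma \ref{lg} with $W=B_s\setminus K$. By Fubini's theorem there is a $y$ such that
$g(P\setminus K)\in\{|P\cap K|,\dagger\}$ for all finite
$P\subset(\Rat^d+y)\cap B_s$, and $g(P\setminus K)\ne\dagger$ for at least one such
$P$. Adding to this $P$ a new point of $(\Rat^d+y)\cap K$ changes $|P\cap K|$ but not
$P\setminus K$, a contradiction.
\end{proof}

\section{Concluding remarks}

The rigidity of hyperplane intersection processes has three levels. Stationarity and
finite intensity give maximal rigidity. Regularity gives a bounded stopping set that
recovers the hyperplanes. For Poisson processes the radius of this set has a tail
with the optimal exponential rate $\kappa$, which does not depend on $K$.

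Some finer questions remain. We have not determined the subexponential factor in the
tail. When $d\ge3$ and $\BQ$ charges a great subsphere, we have no general closed
form for \eqref{ekappa}. In that case $\kappa$ is still the exact rate for recovering
the hyperplanes, but for the easier task of recovering $\Phi\cap K$ we have only
shown that the optimal rate lies between $\kappa$ and $\kappa_0$.

\end{document}
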